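\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\title[A short proof of Zuckerman duality]{A short proof of Zuckerman duality\\ for an arbitrary Coxeter system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Abe's theorem that the shifted derived Zuckerman functor on the category $\cO$ of a Coxeter system is self-adjoint. It rests on one computation on a single edge of the moment graph. We also obtain short proofs of Abe's theorems on translation functors, Verma modules and twisting functors. For infinite Coxeter groups we show that the duality theorem needs a correction to the original definition of $\cO$.
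\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $V$ be a complex reflection faithful representation. Put $R=S(V^*)$ and $\fm=V^*R$, and write $\ol E=E/\fm E$ for a left $R$-module $E$. Let $Z$ be the structure algebra of the Bruhat moment graph. Let $B_x$ be the $Z$-module of global sections of the Braden--MacPherson sheaf of $x\in W$. Set
\[
A=\bigoplus_{x,y\in W}\ol{\Hom_Z(B_x,B_y)},\qquad e_x=\mathrm{id}_{B_x},\qquad P(x)=e_xA .
\]
Let $\cO$ be the category of all right $A$-modules $N$ with $N=\bigoplus_x Ne_x$. No finiteness is assumed. For $s\in S$, let $\cO_s$ consist of the modules with $Ne_x=0$ whenever $sx<x$. The \emph{Zuckerman functor} $\tau_s\colon\cO\to\cO$ takes a module to its largest quotient in $\cO_s$. The main theorem of \cite{Abe}, Theorem~1.2 there, is the following.

\begin{thm}\label{A}
\begin{enumerate}
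\item $L_i\tau_s=0$ for $i>2$. Hence $L\tau_s$ preserves $D^b(\cO)$.
\item $L\tau_s[-1]$ is self-adjoint. More precisely, there is a natural isomorphism
\[
\RHom(L\tau_sM[-1],N)\cong\RHom(M,L\tau_sN[-1])
\]
for $M,N\in D^b(\cO)$, and even for $M,N\in D(\cO)$.
\end{enumerate}
\end{thm}

We also prove the other three theorems stated in the introduction of \cite{Abe}. Here $L(x)$ is the simple quotient of $P(x)$. The translation functors $\theta_s$, Verma modules $M(x)$ and twisting functors $T_s$ are recalled in Section~\ref{setup}.

\begin{thm}\label{B}
\begin{enumerate}
\item $\theta_s$ is exact and self-adjoint. If $xs<x$, then $\theta_sP(x)\cong P(x)^{\oplus2}$. We have $\theta_sL(x)=0$ if and only if $xs>x$.
\item $\Hom(M(x),M(y))$ is $\C$ if $y\le x$ and is $0$ otherwise. Its nonzero elements are injective.
\item $L_iT_s=0$ for $i>1$, and $LT_s$ is an auto-equivalence of $D(\cO)$. If $w=s_1\cdots s_l$ is reduced, then $T_{s_1}\cdots T_{s_l}$ depends up to isomorphism only on $w$.
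\end{enumerate}
\end{thm}

\subsection*{A necessary convention}
The arXiv text of \cite{Abe} uses all modules over the unital ring $\widehat A=\ol{\End_Z(\bigoplus_xB_x)}$. For finite $W$ this is our $\cO$. For infinite $W$ there are nonzero $\widehat A$-modules killed by every $e_x$, and they make the literal duality statement false. Section~\ref{unital} gives the counterexample. It also deduces the duality over $\widehat A$ whenever $M$ is built from the projectives $e_x\widehat A$, and Theorem~\ref{B}(2) over $\widehat A$ without change. The other statements are claimed only for $\cO$ as defined above.

\subsection*{Previous work}
For semisimple Lie algebras, Theorem~\ref{A} is due to Enright and Wallach \cite{EW}. Theorem~\ref{B}(2) goes back to Verma \cite{Verma}, and Theorem~\ref{B}(3) to \cite{Ark,AS,KM}. For general Coxeter systems, Abe's is the only proof of Theorem~\ref{A} that I know. Analogues of the embeddings in Theorem~\ref{B}(2) were constructed by Plaza \cite{Plaza} using light leaves, and by Achar, Riche and Vay \cite[\S8.2]{ARV} in a Koszul dual category.

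Abe constructs a second family of translation functors $\varphi_s$. These do not preserve $\cO$, so he develops them on a deformed category, along with their adjunctions and their compatibility with the $\theta_t$. He determines their effect on projectives using sheaves on a parabolic moment graph. He determines their effect on Verma modules using the exact category of Verma flags and two different $R$-actions. This leads to two resolutions of $\tau_sA$, and then to the duality. His proof of Theorem~\ref{B}(2) uses the derived twisting functors, and his proof of Theorem~\ref{B}(3) uses Theorem~\ref{B}(2).

\subsection*{What is new}
The contribution is the proof, together with the correction above.
\begin{itemize}
\item The exactness behind the duality is read off directly from the edge axiom of a Braden--MacPherson sheaf (Lemma~\ref{edge}).
\item A rank count (Lemma~\ref{descent}) replaces the parabolic moment graph.
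\item We treat modules as functors on Soergel bimodules. No deformed category is needed, and the compatibility theorems reduce to associativity of $\otimes_R$.
\item Theorem~\ref{B}(2) is proved without translation, twisting or derived functors. The derived equivalence is read off from the resolutions that prove Theorem~\ref{A}.
\end{itemize}
Several ideas are borrowed. The shape of the three-term resolution, and its propagation from $M(e)$ by translation, are Abe's \cite[Theorem~4.7]{Abe}. The maps between reduced stalks behind \eqref{nested} are those of Braden and MacPherson \cite[Proposition~1.9, Theorem~3.6]{BM}. For Weyl groups it is known that twisting is tensoring with an ideal; see \cite{MOS}. The method for the braid relations follows \cite{KM,Abe}. No result of \cite{Abe} is used.

\section{Background and notation}\label{setup}

\subsection*{Bimodules and stalks}
We ignore grading shifts, allow morphisms of all degrees, and write $XY$ for $X\otimes_RY$. For a reflection $t$, let $\alpha_t\in V^*$ be an equation of its hyperplane. Let $R_w$ be the bimodule $R$ on which $b\in R$ acts from the right as $w(b)$. For $s\in S$ put $B_s=R\otimes_{R^s}R$. The category $\cS$ of Soergel bimodules \cite{Soergel} consists of the graded summands of finite sums of \emph{Bott--Samelson bimodules} $B_{s_1}\cdots B_{s_l}$. Its objects are free of finite rank as left $R$-modules.

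Let $K$ be the fraction field of $R$. The map $B_s\to R\oplus R_s$, $a\otimes b\mapsto(ab,a\,s(b))$, becomes an isomorphism over $K$. So for $X\in\cS$, the bimodule $K\otimes_RX$ is a direct sum of copies of the various $K\otimes_RR_w$. Let $u_w$ be the $w$-isotypic component of $u\in X$. The \emph{stalk} $X^w=\{u_w:u\in X\}$ is functorial in $X$. Let $r_w(X)$ be its rank. The same map gives
\begin{equation}\label{stalk}
(B_sX)^w\subset X^w\oplus X^{sw},\qquad (a\otimes u)_w=(a\,u_w,\ s(a)\,u_{sw}),
\end{equation}
where $B_sX=R\otimes_{R^s}X$ and the left action on the second summand is twisted by $s$. It also gives
\begin{equation}\label{rank}
r_w(B_sX)=r_w(X)+r_{sw}(X),\qquad r_w(XB_s)=r_w(X)+r_{ws}(X).
\end{equation}
In particular, the Bott--Samelson bimodule of a reduced word for $x$ has $r_x=1$, and has $r_w=0$ unless $w\le x$.

\subsection*{Quoted results}
Regard $Z$-modules as $R$-bimodules via $a\otimes b\mapsto(a\,w(b))_w\in Z$. We use the following foundational facts, from \cite[Theorem~4.3 and \S\S5--6]{F1} and \cite[Theorem~5.2]{F2}. These are the papers on which \cite{Abe} also builds. Let $X\in\cS$.
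\begin{itemize}
\item[(S1)] The category of finite direct sums of the $Z$-modules $B_x$ is thereby equivalent to $\cS$. The Verma $Z$-module $V(w)$ becomes $R_w$, and the functor $Z\otimes_{Z^s}-$ becomes $X\mapsto XB_s$. The two meanings of $B_s$ agree.
\item[(S2)] Each $X^w$ is free over $R$. Also $r_x(B_x)=1$, and $r_w(B_x)=0$ unless $w\le x$.
\item[(S3)] Let $t$ be a reflection with $tw>w$. If $u\in X$ and $u_w=0$, then $u_{tw}\in\alpha_tX^{tw}$.
\item[(S4)] If $r_w(X)=0$ unless $w\le x$, then every bimodule map $Y\to X^x$ with $Y\in\cS$ lifts to $X$.
\end{itemize}
Facts (S2) and (S3) restate the construction of the Braden--MacPherson sheaf. Its stalks are free, and global sections surject onto them. Its module on the edge from $w$ to $tw$ is $X^{tw}/\alpha_tX^{tw}$, in which $u_w$ and $u_{tw}$ have the same image. Fact (S4) is a case of the projectivity of these sheaves. It is used only for Theorem~\ref{B}(2).

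\subsection*{Three elementary properties of $B_s$}
Fix $s\in S$. Put $\alpha=\alpha_s$ and $\partial a=(a-s(a))/\alpha$. Then $R=R^s\oplus\alpha R^s$, and $(a,b)\mapsto\partial(ab)$ is a perfect pairing over $R^s$. There are natural bimodule maps
\[
m_X\colon B_sX\to X,\ \ a\otimes u\mapsto au,\qquad
\delta_X\colon X\to B_sX,\ \ u\mapsto\tfrac12(\alpha\otimes u+1\otimes\alpha u).
\]
The following standard facts come from this pairing and the identity $\alpha\,\partial a+\partial(\alpha a)=2a$.
\begin{itemize}
\item[(E1)] $\delta_{B_sX}$ has the left inverse $a\otimes b\otimes u\mapsto a\,\partial b\otimes u$.
\item[(E2)] The functor $X\mapsto XB_s$ is self-adjoint, compatibly with the left $R$-action.
\item[(E3)] The left dual $\DD X=\Hom_R(X,R)$ is a left $R$-linear anti-equivalence of $\cS$. The pairing $\langle a\otimes f,b\otimes u\rangle=ab\,\partial(f(u))$ identifies $B_s\DD X$ with $\DD(B_sX)$, and $\DD$ then exchanges $m$ and $\delta$.
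\end{itemize}

\subsection*{Modules as functors}
Let $\cA$ have the same objects as $\cS$, with $\cA(X,Y)=\ol{\Hom(X,Y)}$. By (S1), $\cO$ is the category of linear contravariant functors from $\cA$ to vector spaces, via $N(B_x)=Ne_x$. The functors $P_Y=\cA(-,Y)$ are projective generators, and $P(x)=P_{B_x}$. For $N\in\cO$ and $X\in\cS$, consider
\[
C(N,X):\qquad N(X)\xrightarrow{\ m^*\ }N(B_sX)\xrightarrow{\ \delta^*\ }N(X).
\]
This is a complex, because $m\delta=\alpha$ is zero in $\cA$. By Yoneda's lemma, Abe's definitions read
\[
M(w)(X)=\ol{\Hom(X,R_w)},\qquad(\theta_sN)(X)=N(XB_s),\qquad(T_sN)(X)=\coker m^*.
\]
(We check in Section~\ref{other} that $T_sN$ lies in $\cO$.) Note that $M(e)=P_R$. For $t\in S$, (E2) and associativity give
\begin{equation}\label{translate}
\theta_tP_Y\cong P_{YB_t},\qquad C(\theta_tN,X)=C(N,XB_t).
\end{equation}

\section{Two lemmas on stalks}

A bimodule map $X\to R_w$ is the same as a left $R$-linear map $X^w\to R$. As $X^w$ is free,
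\[
M(w)(X)=(\ol{X^w})^*\subset(\ol X)^*.
\]
So all Verma modules are submodules of the single module $X\mapsto(\ol X)^*$. Explicitly, $M(w)(X)$ consists of the functionals on $X$ that kill $\fm X$ and every $u$ with $u_w=0$. If $t$ is a reflection with $tw>w$, the functionals in $M(tw)(X)$ do this, by (S3). Hence
\begin{equation}\label{nested}
M(x)\subset M(y)\quad\text{and}\quad r_x(X)\le r_y(X)\qquad\text{whenever }y\le x.
\end{equation}

\begin{lem}\label{descent}
$B_x$ is a summand of some $B_sX$ if and only if $sx<x$. In that case $r_w(B_x)=r_{sw}(B_x)$ for all $w$. The same holds with $XB_s$, $xs$, $ws$ in place of $B_sX$, $sx$, $sw$.
\end{lem}

\begin{proof}
For $sw>w$, the additive function $r_w-r_{sw}$ is nonnegative on $\cS$ by \eqref{nested}. It vanishes on $B_sX$ by \eqref{rank}, and hence on every summand $B_x$ of $B_sX$. In particular $r_{sx}(B_x)=r_x(B_x)=1$, so $sx<x$.

Conversely, if $sx<x$, take the Bott--Samelson bimodule of a reduced word for $x$ that begins with $s$. It has a summand $B_y$ with $r_x(B_y)\ne0$, and then $x\le y\le x$. The proof on the right is the same.
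\end{proof}

\begin{lem}\label{edge}
Let $sw>w$ and $X\in\cS$. Then
\[
0\to M(w)(X)\xrightarrow{\ m^*\ }M(w)(B_sX)\xrightarrow{\ \delta^*\ }M(w)(X)
\]
is exact, and the image of $\delta^*$ is $M(sw)(X)$.
\end{lem}

\begin{proof}
Every element of $B_sX$ has the form $1\otimes u+\frac12(1\otimes\alpha v-\alpha\otimes v)$ with $u,v\in X$. By \eqref{stalk}, its $w$-component is $(u_w,\ u_{sw}+\alpha v_{sw})$. On stalks, $m$ is the first projection, so by (S3) its kernel is $0\oplus\alpha X^{sw}$. Thus
\[
0\to X^{sw}\xrightarrow{\ i\ }(B_sX)^w\xrightarrow{\ m\ }X^w\to0,\qquad i(b)=(0,\alpha b),
\]
is exact. The left action on $X^{sw}$ is twisted by $s$ here, which does not change $\ol{X^{sw}}$. The sequence splits because $X^w$ is free, so it stays exact modulo $\fm$. Finally,
\[
\delta(u)_w=(\alpha u_w,0)=\alpha\cdot(1\otimes u)_w+i(u_{sw}).
\]
So modulo $\fm$, the map $\delta$ is the surjection $\ol{X^w}\to\ol{X^{sw}}$, $u_w\mapsto u_{sw}$, followed by the injection $i$. Now take dual vector spaces.
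\end{proof}

\section{Proof of Theorem~\ref{A}}

\subsection*{Step 1: a formula for $\tau_s$}
By Lemma~\ref{descent}, $\cO_s$ consists of the functors that vanish on all objects $B_sX$. Let $I\subset\cA$ be the ideal of morphisms that factor through such an object, and let $Q$ be the bimodule $\cA/I$. Then
\[
\tau_sN=N/NI=N\otimes_\cA Q.
\]
Moreover, $(\tau_sN)(X)$ is the cokernel of $\delta^*$ in $C(N,X)$. Indeed, these cokernels form a quotient of $N$, since $\delta$ is natural. This quotient lies in $\cO_s$ by (E1). Any map from $N$ to an object of $\cO_s$ kills $N(B_sX)$, and hence kills the image of $\delta^*$.

\subsection*{Step 2: two resolutions}
For all $X,Y\in\cS$, the sequence
\begin{equation}\label{left}
0\to\cA(X,Y)\xrightarrow{\ m^*\ }\cA(B_sX,Y)\xrightarrow{\ \delta^*\ }\cA(X,Y)\to Q(X,Y)\to0
\end{equation}
is exact. At the last two terms this is Step~1 for $N=P_Y$. At the first two terms, the case $Y=R$ is Lemma~\ref{edge} with $w=e$. By \eqref{translate} it follows for every Bott--Samelson bimodule $Y$, and then for sums and summands.

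The duality $\DD$ descends to $\cA$ and preserves $I$, by (E3). It turns \eqref{left} into an exact sequence in $\cO$, natural in $X\in\cS$:
\begin{equation}\label{right}
0\to P_X\xrightarrow{\ \delta\ }P_{B_sX}\xrightarrow{\ m\ }P_X\to Q(-,X)\to0.
\end{equation}

\subsection*{Step 3: conclusion}
As $Y$ varies, \eqref{left} is a projective resolution of length two of the left module $Q(X,-)$. Since $(L_i\tau_sN)(X)=\Tor_i^\cA(N,Q(X,-))$, this proves (1).

Applying $\Hom(-,P_Y)$ to the resolution in \eqref{right} gives the complex $C(P_Y,X)$. So \eqref{left} says that
\begin{equation}\label{ext}
\Ext^i(Q(-,X),P_Y)\cong\begin{cases}Q(X,Y)&\text{if }i=2,\\0&\text{otherwise.}\end{cases}
\end{equation}
This is natural in $X,Y\in\cA$, because every morphism of $\cA$ lifts to $\cS$.

What remains is the usual duality for perfect complexes. Choose a resolution $F\to Q$ by projective bimodules. As we work over a field, each $F(-,X)$ is a projective resolution of $Q(-,X)$. Put $F^\vee(X,Y)=\Hom^\bullet(F(-,X),P_Y)$. By \eqref{ext}, the complex of bimodules $F^\vee$ is quasi-isomorphic to $Q[-2]$. For every complex $N$, the evaluation map
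\[
N\otimes_\cA F^\vee\longrightarrow\Hom^\bullet(F,N)
\]
is a quasi-isomorphism. To check this at $X$, replace $F(-,X)$ by the homotopy equivalent three-term complex in \eqref{right}, for which evaluation is an isomorphism by Yoneda's lemma. Taking $N$ to be K-projective, we obtain a natural isomorphism
\[
L\tau_sN[-2]\cong\RHom(Q,N).
\]
The tensor--Hom adjunction now gives
\[
\RHom(L\tau_sM,N)\cong\RHom(M,\RHom(Q,N))\cong\RHom(M,L\tau_sN[-2]).
\]
Shifting by one proves (2).\qed

\section{Proof of Theorem~\ref{B}}\label{other}

\subsection*{(1) Translation functors}
The functor $\theta_s$ is precomposition with a self-adjoint functor, so it is exact and self-adjoint. If $xs<x$, then $r_w(B_xB_s)=2r_w(B_x)$ for all $w$, by \eqref{rank} and Lemma~\ref{descent}. By the unitriangularity in (S2), the ranks $r_w$ determine an object of $\cS$ up to isomorphism. Hence $B_xB_s\cong B_x^{\oplus2}$ and $\theta_sP(x)\cong P(x)^{\oplus2}$.

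As for any Krull--Schmidt category, the simple functor $L(x)$ is nonzero on $B_y$ exactly when $y=x$. So $\theta_sL(x)\neq0$ if and only if $B_x$ is a summand of some $XB_s$. By Lemma~\ref{descent} this means $xs<x$.

\subsection*{(2) Verma modules}
If $y\le x$, then \eqref{nested} gives an inclusion $M(x)\subset M(y)$, and $M(x)\neq0$. It remains to bound $\dim\Hom(M(x),M(y))$ from above.

Let $x=s_1\cdots s_l$ be reduced. Put $X=B_{s_1}\cdots B_{s_l}$, and let $X_i$ be this product with the $i$th factor omitted. Tensoring together the exact sequences $R\xrightarrow{\delta}B_{s_i}\to R_{s_i}\to0$ gives an exact sequence
\[
\textstyle\bigoplus_iX_i\xrightarrow{\ d\ }X\xrightarrow{\ \pi\ }R_x\to0.
\]
As $r_x(X)=1$, the map $\pi$ identifies $X^x$ with $R_x$. So by (S4), the element $\pi\in M(x)(X)$ generates $M(x)$. A homomorphism $f\colon M(x)\to M(y)$ is therefore determined by the functional
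\[
f(\pi)\in(\ol{X^y})^*\subset(\ol X)^*.
\]
If $y\not\le x$, then $X^y=0$ and $f=0$. In general $f(\pi)\circ d=f(\pi d)=0$, so $f(\pi)$ lies in the one-dimensional space $(\ol{R_x})^*$.

\subsection*{(3) Twisting functors}
By \eqref{left}, the left module $I(X,-)$ has the projective resolution
\[
0\to\cA(X,-)\xrightarrow{\ m^*\ }\cA(B_sX,-)\to I(X,-)\to0.
\]
Hence $T_s=-\otimes_\cA I$. In particular $T_s$ preserves $\cO$, and $L_iT_s=0$ for $i>1$.

For the equivalence we use the derived Morita criterion \cite[\S\S4.2, 6.1]{Keller}: a derived tensor functor is an equivalence if it is fully faithful on the shifts of the representable modules and takes these modules to a set of compact generators. Put $I_X=I(-,X)=T_sP_X$. By \eqref{right} we have a resolution
\[
0\to P_X\xrightarrow{\ \delta\ }P_{B_sX}\xrightarrow{\ m\ }I_X\to0.
\]
So the $I_X$ are compact. They generate $D(\cO)$, since $P_{B_sX}=I_{B_sX}$ and the resolution then builds $P_X$ from them. It also identifies $\RHom(I_X,I_Y)$ with the two-term complex
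\[
I(B_sX,Y)=\cA(B_sX,Y)\xrightarrow{\ \delta^*\ }I(X,Y).
\]
By \eqref{left} this map is onto, and $f\mapsto fm_X$ identifies $\cA(X,Y)$ with its kernel. The element $fm_X$ represents $T_sf$. So the criterion applies.

Finally, $\delta^*$ induces a natural transformation $T_s\to\mathrm{id}$. By Lemma~\ref{edge}, it maps $T_sM(y)$ isomorphically onto $M(sy)\subset M(y)$ when $sy>y$. Let $w=s_1\cdots s_l$ be reduced, and put $T=T_{s_1}\cdots T_{s_l}$. By induction on $l$, the composite transformation $T\to\mathrm{id}$ maps $TM(e)$ isomorphically onto $M(w)\subset M(e)$.

By \eqref{translate}, both $T$ and this transformation commute with any composite $\theta$ of translation functors. So $T\theta M(e)$ maps isomorphically onto $\theta M(w)\subset\theta M(e)$. The modules $\theta M(e)$ are the $P_Y$ with $Y$ a Bott--Samelson bimodule. On the full subcategory of these projective generators, $T$ is thus isomorphic to a subfunctor of the identity that depends only on $w$. Since $T$ is right exact and preserves direct sums, this restriction determines $T$.\qed

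\section{The unital endomorphism ring}\label{unital}

This section is not used above. It compares our convention with the literal one in \cite{Abe}. Let $\widehat A=\ol{\End_Z(\bigoplus_xB_x)}$. Since $\fm$ is finitely generated, reduction modulo $\fm$ commutes with products. So Abe's projectives, Verma modules and Zuckerman functor are
\[
e_y\widehat A=\prod_x\cA(B_x,B_y),\qquad
\widehat M(w)=\prod_xM(w)(B_x),\qquad
\widehat\tau_sN=N\Big/\sum_{sx<x}Ne_x\widehat A.
\]
Let $\mathcal L\subset D(\widehat A)$ be the smallest triangulated subcategory that contains all $e_x\widehat A$ and is closed under direct sums.

\begin{prop}
\begin{enumerate}
\item If $W$ is infinite, $L\widehat\tau_s[-1]$ is not self-adjoint on $D^b(\widehat A)$.
\item The isomorphism of Theorem~\ref{A}(2) holds for $\widehat\tau_s$ whenever $M\in\mathcal L$ and $N\in D(\widehat A)$.
\item Theorem~\ref{B}(2) holds for the modules $\widehat M(w)$.
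\end{enumerate}
\end{prop}

\begin{proof}
(1) The right ideal $J=\bigoplus_xe_x\widehat A$ is projective, and it is proper because $W$ is infinite. It contains each $\widehat Ae_x$, because $B_x$ is finitely generated. So $N=\widehat A/J$ is nonzero, has projective dimension at most one, and is killed by every $e_x$. In particular $N$ is a quotient of $\widehat\tau_s\widehat A$. Self-adjointness would give the contradiction
\[
0\ne\Hom(\widehat\tau_s\widehat A,N)\cong\Hom(\widehat A,L\widehat\tau_sN[-2])=L_2\widehat\tau_sN=0.
\]

(2) Let $jN=\bigoplus_xNe_x\in\cO$. The functor $j$ is exact, preserves direct sums, and takes $\widehat A$ to the projective module $A$. Also $j\widehat\tau_s=\tau_sj$. Hence $j\circ L\widehat\tau_s=L\tau_s\circ j$. For $M\in\mathcal L$ we have $\RHom(M,N)=\RHom(jM,jN)$, since this holds for $M=e_x\widehat A$.

Now take \eqref{right} with $X=B_y$, evaluate it at each $B_x$, and form the product over $x$. By Lemma~\ref{descent}, the result resolves $\widehat\tau_s(e_y\widehat A)$ by finite sums of modules $e_z\widehat A$. So $L\widehat\tau_s$ preserves $\mathcal L$. Both sides of the desired isomorphism can therefore be computed after applying $j$, and Theorem~\ref{A} applies.

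(3) The inclusions \eqref{nested} give inclusions $\widehat M(x)\subset\widehat M(y)$ for $y\le x$. An element $n\in\widehat M(y)$ is determined by the elements $ne_z$. So $j$ embeds $\Hom(\widehat M(x),\widehat M(y))$ in $\Hom(M(x),M(y))$.
\end{proof}

\end{document}
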